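\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dstab}{dstab}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\RR{\mathcal R}
\def\Kos{\mathbf K}
\def\ai{\mathfrak a}
\def\x{\mathbf x}
\def\y{\mathbf y}

\begin{document}

\title{Stability of Betti Tables of Powers of Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph on $r$ vertices. T.~N.~Trung proved that the length of the minimal free resolution of $I(G)^n$ is constant for $n\geqslant r-1$. We show that a linear bound holds for the entire Betti table. For $n\geqslant 7r$, each graded Betti number $\beta_{i,2n+j}(I(G)^n)$ is a polynomial in $n$, and it is either always zero or never zero. The order of this bound is optimal.
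\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a homogeneous ideal of $R=K[x_1,\ldots,x_r]$, where $K$ is any field. By a theorem of Brodmann \cite{Br}, $\depth R/I^n$ is constant from some exponent on, and the least such exponent is denoted by $\dstab(I)$. In other words, the length of the minimal free resolution of $I^n$ stabilizes. Much more is true asymptotically. The Betti numbers of $I^n$ are eventually polynomials in $n$ \cite{K}. If $I$ is generated in a single degree $d$, so are the graded Betti numbers $\beta_{i,dn+j}(I^n)$ (see \cite{LV}, \cite{BCH}, \cite{W}). Following Whieldon \cite{W}, let $\Stab(I)$ be the least exponent from which the shape
$$\{(i,j)\mid \beta_{i,dn+j}(I^n)\ne0\}$$
of the Betti table no longer depends on $n$. Then $\dstab(I)\leqslant\Stab(I)$. Whieldon raised the problem of estimating $\Stab(I)$, in particular for edge ideals.

Throughout, $G$ is a simple graph on $V=\{1,\ldots,r\}$ with edge set $E$ and no isolated vertices, and $I(G)=(x_ux_v\mid \{u,v\}\in E)$. We write $p$ for the number of connected components of $G$, and $s$ for the number of bipartite ones. The analytic spread of $I(G)$ is $\ell(I(G))=r-s$.

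Trung \cite[Theorems 4.4 and 4.6]{T} showed that $\depth R/I(G)^n$ stabilizes at the value $s$, and gave a bound which implies $\dstab(I(G))<r$. Later, Lam, N.~V.~Trung and T.~N.~Trung \cite{LTT} computed $\dstab(I(G))$. Recently Wang and Lu \cite{WL} gave a formula for the depth of every power, and Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM} gave one for the regularity. These results describe the width and the height of the Betti table, but not the entries inside it. The whole table is known for special graphs such as paths \cite{EN}. For arbitrary graphs we know of no earlier bound for $\Stab(I(G))$ that is polynomial in $r$.

Our main result extends Trung's linear bound, up to a constant factor, from the depth to all graded Betti numbers.

\medskip
\noindent{\bf Theorem \ref{betti}.} {\it Let $G$ be a graph and $i,j\in\Z$. In the range $n>7r-5s-2p$, the function $n\mapsto\beta_{i,2n+j}(I(G)^n)$
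\begin{enumerate}
\item agrees with a polynomial,
\item is non-decreasing,
\item is either identically zero or everywhere positive.
\end{enumerate}
In particular, $\Stab(I(G))\leqslant 7\ell(I(G))+1$ and $\Stab(I(G))<7\dim R$.}
\medskip

Paths show that the linear order cannot be improved. For the depth alone Trung's constant is better than ours, and we do not know whether $\Stab(I(G))<\dim R$ always holds (see Remark \ref{sharp}).

As in \cite{K}, \cite{LV} and \cite{W}, we regard
$$M_i:=\bigoplus_{n\geqslant0}\Tor_i^R(I(G)^n,K)$$
as a finitely generated module, graded by $n$, over the fiber ring of $I(G)$. The theorem above is a consequence of the following one.

\medskip
\noindent{\bf Theorem \ref{main}.} {\it For every graph $G$ and every $i$, the Castelnuovo--Mumford regularity of $M_i$ is at most $7r-5s-2p$.}
\medskip

Our approach is as follows. For each edge $e$ we find a submodule of $M_i$ whose quotient is killed by the cube of $e$. This submodule is filtered by tensor products of a monomial module and a module attached to a smaller graph. A homological lemma shows that such submodules, one for each edge, control the regularity of $M_i$ without any loss. This makes an induction possible. The combinatorial tool is Berge's method of alternating trails, versions of which were applied to powers of edge ideals in \cite{MMV}, \cite{Ba} and \cite{LT}.

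Section 1 treats alternating trails and the homological lemma. In Section 2 we construct the submodule attached to an edge. In Section 3 we bound the regularity of the monomial modules. The two theorems are proved in Section 4.

\section{Preliminary}

For an edge $f=\{u,v\}$ put $z_f:=x_ux_vt$. For $C\subseteq E$, let $V(C)$ be the set of ends of the edges in $C$, and let $\partial C$ be the set of edges not in $C$ that meet $V(C)$. Put
$$\RR(C):=K[x_v,z_f\mid v\in V(C),\ f\in C].$$
Then $\RR:=\RR(E)$ is the Rees algebra of $I(G)$, the fiber ring is $K[z_f\mid f\in E]$, and $M_i=H_i(\x;\RR)$ is the homology of the Koszul complex $\Kos(\x;\RR)$ on $\x=x_1,\ldots,x_r$.

Let $A$ be a polynomial ring over $K$ with one variable for each edge $f$. We write $z_f$ also for the action of this variable on an $A$-module. For $\sigma\subseteq E$, the subscript $\sigma$ denotes localization at all $z_f$ with $f\in\sigma$. Our modules are multigraded by Laurent monomials in $\x$ and $t$, and the Koszul symbol $\xi_v$ has multidegree $x_v$.

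A {\it $\sigma$-factorization} of a Laurent monomial $\mu$ is an expression $\mu=x^wz^b$ with $w\in\N^r$, $b\in\Z^E$ and $b_f\geqslant0$ for $f\notin\sigma$. It is determined by $b$, and one exists if and only if $\mu\in\RR_\sigma$. A vertex $v$ is {\it free} in it if $w_v>0$, and an edge $f$ is {\it used} if $b_f>0$. The coordinate sums $|b|$ and $|w|$ depend only on $\mu$.

Let $b,b'\in\Z^E$. Take $|b'_f-b_f|$ copies of each edge $f$, and give them the sign of $b'_f-b_f$. At each vertex, pair as many ends of positive edges with ends of negative edges as possible. This partitions the edges into closed and open trails along which the signs alternate. If a trail runs through two copies of $f$ in the same direction, we split off the closed alternating trail that leads from the start of the first to the start of the second. We may therefore assume that {\it each trail contains at most two copies of each edge}. We call these the trails from $b$ to $b'$.

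An open trail is {\it raising} if both its ends are positive, {\it lowering} if both are negative, and {\it shifting} otherwise. The number of raising trails minus the number of lowering trails is $|b'|-|b|$. If $x^wz^b$ and $x^{w'}z^{b'}$ agree up to a power of $t$, then a vertex $v$ carries $\max\{w_v-w'_v,0\}$ positive ends and $\max\{w'_v-w_v,0\}$ negative ends.

Adding a trail, or a segment of a trail, to $b$ gives a vector $b''$ that lies coordinatewise between $b$ and $b'$. We have:
\begin{itemize}
\item $z^{b''}=z^b$ for a closed trail;
\item $x_{v'}z^{b''}=x_vz^b$ for a segment of even length from a positive end $v$ to a vertex $v'$;
\item $z^{b''}=(x_vx_{v'}t)^{\pm1}z^b$ for a raising, respectively lowering, trail with ends $v,v'$.
\end{itemize}

\begin{lem}\label{trail}
Let $b,b'$ be factorizations of the same monomial, and let $v$ be free in $b'$ but not in $b$. Then among the trails from $b$ to $b'$ there is a shifting trail with negative end $v$, or there is a raising trail.
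\end{lem}

\begin{proof}
Some trail has a negative end at $v$. If it is lowering, there is also a raising trail, since $|b|=|b'|$.
\end{proof}

Now let $\y=y_1,\ldots,y_m$ be variables of degree $6$. For a graded $K[\y]$-module $N$, not necessarily finitely generated, put
$$\reg_\y N:=\sup\{d-6l\mid H_l(\y;N)_d\ne0\}.$$
An exact sequence $0\to N'\to N\to N''\to0$ gives
\begin{equation}\label{ses}
\begin{aligned}
\reg_\y N&\leqslant\max\{\reg_\y N',\reg_\y N''\},\\
\reg_\y N''&\leqslant\max\{\reg_\y N',\reg_\y N\}.
\end{aligned}
\end{equation}
By the K\"unneth formula, this invariant is additive on tensor products over $K$ of modules in disjoint sets of variables, and variables acting as zero may be omitted.

\begin{lem}\label{homological}
Let $X$ be a bounded complex of graded $K[\y]$-modules, and let $\rho\in\Z$. Assume that, for all $i$,
\begin{enumerate}
\item $\reg_\y X_i\leqslant\rho$ and $\reg_\y H_i(X)<\infty$;
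\item for each $\nu=1,\ldots,m$ there is a graded submodule $N_{i,\nu}$ of $H_i(X)$ with $y_\nu H_i(X)\subseteq N_{i,\nu}$ and $\reg_\y N_{i,\nu}\leqslant\rho$.
\end{enumerate}
Then $\reg_\y H_i(X)\leqslant\rho$ for all $i$.
\end{lem}

\begin{proof}
Suppose that $\rho':=\max_i\reg_\y H_i(X)$ exceeds $\rho$, and let $M=H_i(X)$ attain this maximum. For a module $N$ put
$$T(N):=\bigoplus_l H_l(\y;N)_{\rho'+6l}.$$
Let $\eta_1,\ldots,\eta_m$ be the Koszul symbols of $\y$. Contraction with the dual of $\eta_\nu$ induces an operator $\iota_\nu$ on $T(N)$, which is natural in $N$ and lowers $l$ by one. If $y_\nu N=0$, then multiplication by $\eta_\nu$ also induces an operator on $T(N)$.

Since $\reg_\y N_{i,\nu}<\rho'$, the map $T(M)\to T(M/N_{i,\nu})$ is an isomorphism. Hence $T(M)$ carries operators $\theta_1,\ldots,\theta_m$ that raise $l$ by one, such that $\iota_\nu\theta_{\nu'}+\theta_{\nu'}\iota_\nu$ is $1$ for $\nu=\nu'$ and $0$ otherwise. Take a nonzero $\omega\in T(M)$ of least homological degree. All $\iota_\nu$ kill $\omega$, so
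$$\iota_m\cdots\iota_1\theta_1\cdots\theta_m\,\omega=\omega.$$
Thus $\theta_1\cdots\theta_m\,\omega\ne0$, and its homological degree must be $m$. So $H_m(\y;M)_d\ne0$ for $d:=\rho'+6m$.

Consider the double complex $\Kos(\y;X)$ in degree $d$. By (1) we have $H_l(\y;X_k)_d=0$ for all $l,k$, so its total complex is exact. The other spectral sequence has $E^2_{l,k}=H_l(\y;H_k(X))_d$. This vanishes for $l<m$, because then $d-6l>\rho'$. So this spectral sequence degenerates, and $E^2_{m,i}\ne0$ contradicts exactness.
\end{proof}

\section{Koszul homology along an edge}

Let $C\subseteq E$ be {\it connected}, meaning that it is the edge set of a connected subgraph with at least one edge. Let $\Lambda_C$ be the group generated by the $z_g$ with $g\in C$, and put
$$\ai_C:=(x_v\mid v\in V(C))\RR_C,\qquad P^C:=\RR_C/\big(\ai_C+(z_f\mid f\in\partial C)\big).$$
Let $\RR'$ be the subalgebra of $\RR$ generated by the $x_v$ with $v\notin V(C)$ and the $z_f$ with $f\cap V(C)=\emptyset$. Let $D^C$ be its image in $P^C$, which may be zero, and put
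$$H_i^C:=H_i\big((x_v)_{v\notin V(C)};D^C\big).$$
This is an $A$-module on which the edges meeting $V(C)$ act as zero.

\begin{rem}\label{split}
Let $\mu$ be a monomial that is nonzero in $P^C$. No $C$-factorization of $\mu$ has a free vertex in $V(C)$ or uses an edge of $\partial C$. Hence $\mu=\alpha\delta$, where $\alpha\in\Lambda_C$ and $\delta\in\RR'$ is a monomial that is nonzero in $D^C$. Conversely, every such product is nonzero in $P^C$. The factor $\alpha$ is determined by the exponents in $\mu$ of the $x_v$ with $v\in V(C)$. So for $\sigma\subseteq C$, the $\sigma$-factorizations of $\mu$ are exactly the products of a $\sigma$-factorization of $\alpha$ supported on $C$ and a factorization of $\delta$ in $\RR'$.
\end{rem}

For the rest of this section fix an edge $e$, say $e=\{1,2\}$, and put $\x'=x_3,\ldots,x_r$. The letters $C,C'$ denote connected sets containing $e$. If $u$ and $u'$ have a common neighbor $v$, then
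\begin{equation}\label{fold}
x_uz_{\{u',v\}}=x_{u'}z_{\{u,v\}}.
\end{equation}
So each $x_v$ with $v\in V(C)$ lies in $x_1\Lambda_C\cup x_2\Lambda_C$, and $\ai_C=(x_1,x_2)\RR_C$. Moreover, $\ai_C$ contains $t^{-1}=x_1x_2z_e^{-1}$, and it contains $x_u$ for every neighbor $u$ of $V(C)$.

\begin{lem}\label{exchange}
Let $\mu$ be a Laurent monomial.
\begin{enumerate}
\item If $f\in\partial C$ and $\mu\in z_f\RR_C\cap\ai_{C\cup\{f\}}$, then $\mu\in\ai_C$.
\item If $\mu\in x_2\RR_C$ and $x_2\mu\in x_1\RR_C$, then $\mu\in x_1\RR_C$.
\item If $\theta\in\{x_1,x_2,x_1x_2\}$ and $\mu\in z_e^3\RR\cap\theta\RR_e$, then $\mu\in\theta\RR$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $Z=V(C\cup\{f\})$. By \eqref{fold}, it suffices to find a $C$-factorization of $\mu$ that uses $f$ and has a free vertex in $Z$ or adjacent to $Z$. Let $b$ be a $C$-factorization that uses $f$, and let $b'$ be a $(C\cup\{f\})$-factorization with a free vertex $v\in Z$. We may assume that $v$ is not free in $b$. Follow the trail given by Lemma \ref{trail} from a positive end. If it avoids $Z$, then it is raising, and adding it to $b$ gives $\mu\in t^{-1}\RR_C\subseteq\ai_C$. Otherwise, take its longest initial segment of even length that does not go beyond its first vertex in $Z$. This segment does not contain $f$, and adding it to $b$ gives the required factorization.

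(2) Write $\mu=x^wz^b$ in $\RR_C$ with $w_2\geqslant1$. We may assume that $w_1=0$. Apply Lemma \ref{trail} to $x_2\mu=x_2x^wz^b$ and a $C$-factorization of $x_2\mu$ in which $1$ is free. Every positive end $v$ has $w_v\geqslant1$. So a shifting trail ending at $1$ gives $\mu\in x_1\RR_C$. If there is a raising trail whose ends $v,v'$ are not both equal to $2$, then $x_vx_{v'}$ divides $x^w$, and $\mu\in t^{-1}\RR_C\subseteq x_1\RR_C$. If both ends are $2$, add the trail without its last edge. This gives $\mu\in x_u\RR_C$ for a neighbor $u$ of $2$, and $x_u\in x_1\RR_C$ by \eqref{fold}.

(3) Let $b$ be a factorization of $\mu$ in $\RR$ with $b_e\geqslant3$. Adding any one trail to $b$ leaves the $e$-coordinate positive. If $\theta=x_1x_2$, then $t\mu\in\RR_e$, so there is a raising trail from $b$ to an $e$-factorization of $t\mu$. Adding it gives $t\mu\in z_e\RR$, that is, $\mu\in x_1x_2\RR$. If $\theta=x_v$, apply Lemma \ref{trail}, unless $v$ is already free in $b$. A shifting trail ending at $v$ gives $\mu\in x_v\RR$, and a raising trail gives $\mu\in x_1x_2\RR$ as before.
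\end{proof}

The complex $\Kos(x_1,x_2;\RR_e)$ has homology only in degrees $0$ and $1$, namely
$$N_0=\RR_e/(x_1,x_2),\qquad N_1=(x_1\RR_e\cap x_2\RR_e)/x_1x_2\RR_e.$$
We call the monomials forming the basis of $N_k$ {\it critical of type $k$}. For a Laurent monomial $\mu$ put
$$S_0(\mu):=\{\mu\},\qquad S_1(\mu):=\{\mu/x_1,\mu/x_2\}.$$
If $\mu$ is critical of type $k$, we say that $C$ is {\it closed for $\mu$} if no member of $S_k(\mu)$ lies in $z_f\RR_C$ for an edge $f\in\partial C$.

\begin{lem}\label{closure}
Let $\mu$ be critical of type $k$. There is a least set $C(\mu)$ that is closed for $\mu$, and the members of $S_k(\mu)$ are nonzero in $P^{C(\mu)}$.
\end{lem}

\begin{proof}
Start with $C=\{e\}$. As long as some $\alpha\in S_k(\mu)$ lies in $z_f\RR_C$ with $f\in\partial C$, add $f$ to $C$. This process stays inside every closed set, so it ends at the least one.

It remains to see that $S_k(\mu)\cap\ai_C=\emptyset$ at every stage. If $k=1$, then by Lemma \ref{exchange}(2) and symmetry, each of the two conditions $\mu/x_1\in\ai_C$ and $\mu/x_2\in\ai_C$ is equivalent to $\mu\in x_1x_2\RR_C$. So for both types the claim holds at the start, and it is enough to check it for one member. Lemma \ref{exchange}(1), applied to $\alpha$, carries it to the next stage.
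\end{proof}

Let $B_k^C$ be the set of Laurent monomials $\beta$ with $S_k(\beta)\subseteq\Lambda_C$ such that
\begin{itemize}
\item[(a)] every member of $S_k(\beta)$ has an $e$-factorization supported on $C$;
\item[(b)] for every $C'\subsetneq C$, some member of $S_k(\beta)$ has a $C'$-factorization that is supported on $C$ and uses an edge of $\partial C'$.
\end{itemize}
This set is stable under multiplication by $z_e^{-1}$ and by $z_g$ for $g\in C$. Let $L_k^C$ be the span of $B_k^C\cap\RR(C)$. It is an $A$-module on which the edges outside $C$ act as zero.

\begin{lem}\label{product}
Let $k\in\{0,1\}$.
\begin{enumerate}
\item The critical monomials $\mu$ of type $k$ with $C(\mu)=C$ are exactly the products $\beta\delta$, where $\beta\in B_k^C$ and $\delta$ is a nonzero monomial of $D^C$. This expression is unique.
\item Such a product lies in $z_e^3\RR$ if and only if $\beta\in z_e^3\RR(C)$.
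\item Suppose that $u\geqslant3$, that $S_k(\mu)$ meets $\RR_e$, and that $x_u\mu=\beta\delta$ is such a product. Then $u\notin V(C)$, and $\mu=\beta\delta'$ is such a product too.
\item If $g\in C$, $\beta\in z_g^4\RR(C)$ and $z_g\beta\in B_k^C$, then $\beta\in B_k^C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $C(\mu)=C$, then Lemma \ref{closure} and Remark \ref{split} give a unique expression $\mu=\beta\delta$ with $S_k(\beta)\subseteq\Lambda_C$ and $\delta\ne0$ in $D^C$. Conversely, for any such product the members of $S_k(\beta\delta)$ are nonzero in $P^C$. So $\beta\delta$ is critical if and only if these members lie in $\RR_e$, and then $C$ is closed for it. By Remark \ref{split}, they lie in $\RR_e$ if and only if (a) holds, and no smaller set is closed if and only if (b) holds.

(2) Sufficiency is clear, and for $k=0$ necessity follows from Remark \ref{split}. Let $k=1$. Then $x_1/x_2\in\Lambda_C$, so $x_vx_{v'}t\in\Lambda_C$ for all $v,v'\in V(C)$. Let $\delta=x^wz^b$ be a factorization in $\RR'$. Take a factorization of $\beta\delta$ in $\RR$ whose $e$-coordinate is at least $3$, and let $b^C$ and $b'$ be its parts on $C$ and off $C$.

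We claim that no trail from $b$ to $b'$ is raising. A vertex $v\notin V(C)$ carries at most $w_v$ positive ends. So a raising trail with no end in $V(C)$ gives $t\delta\in\RR$. Suppose that it has exactly one end $v\in V(C)$, on the edge $f=\{u,v\}$. Then $x_vt\delta\in z_f\RR$, so $\delta\in x_u\RR$. If both ends $v,v'$ are in $V(C)$, then $x_vx_{v'}t\delta\in z_f\RR$ for some $f\in\partial C$. In each case $\delta=0$ in $P^C$, and the claim follows.

Hence $|b'|\leqslant|b|$, so $|b^C|\geqslant n$, where $\beta=x^at^n$. The $x$-part of $z^{b^C}$ divides $x^a$, and $|a|=2n+1$. Thus $|b^C|=n$, and $b^C$ is a factorization of $\beta$ in $\RR(C)$.

(3) Let $\alpha\in S_k(\mu)\cap\RR_e$. Since $x_u\alpha\ne0$ in $P^C$, we have $u\notin V(C)$ and $\alpha\ne0$ in $P^C$. Now apply Remark \ref{split} to $\alpha$.

(4) Let $b$ be a factorization of $\beta$ in $\RR(C)$ with $b_g\geqslant4$, and let $b+g$ be the corresponding factorization of $z_g\beta$. Each requirement in (a) and (b) for $z_g\beta$ is met by a $C'$-factorization $b'$ of $z_g\beta$, supported on $C$. It has a prescribed free vertex if $k=1$, and in case (b) it uses some $f\in\partial C'$. These factorizations have $|w|=k\leqslant1$, so at most one trail from $b+g$ to $b'$ is open.

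Add the open trail, if there is one, to $b$. If $f$ is required and is still not used, then $f\ne g$ and $f$ occurs positively in a closed trail. In that case add this trail as well. The $g$-coordinate drops by at most $4$, so we obtain a $C'$-factorization of $\beta$ that meets the same requirement.
\end{proof}

\begin{prop}\label{filtration}
There is a multigraded $A$-submodule $M_i^e$ of $M_i$ that contains $z_e^3M_i$ and has a finite filtration with the factors
$$F(C,k,h):=z_e^3L_k^C\otimes_K{\textstyle\bigwedge^h}\langle\xi_v\mid v\in V(C)\setminus e\rangle\otimes_KH^C_{i-k-h},$$
where $C\ni e$ is connected, $k\in\{0,1\}$ and $h\geqslant0$. The edges of $C$ act on the first tensor factor, the edges disjoint from $V(C)$ act on the last, and the edges of $\partial C$ act as zero. Every factor $F(C',k,h)$ lying above $F(C,0,0)$ satisfies $C'\not\supseteq C$.
\end{prop}

\begin{proof}
By parts (1) and (3) of Lemma \ref{product}, there is a decomposition of $K[\x']$-modules
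\begin{equation}\label{sum}
N_k=\bigoplus_C\ \bigoplus_{\beta\in B_k^C}\beta D^C,
\end{equation}
where $x_v$ acts as zero on $\beta D^C$ for $v\in V(C)$. Let $N'_k$ be the span of the critical monomials of type $k$ in $z_e^3\RR$. By Lemma \ref{product}(2), it is the sum of the summands with $\beta\in z_e^3L_k^C$.

Let $Y=\Kos(x_1,x_2;\RR_e)$, and let $Y'$ be the sum of its components whose multidegrees lie in $z_e^3\RR$. Then $Y'$ is a complex of $\RR$-modules with $H_k(Y')=N'_k$. By Lemma \ref{exchange}(3),
\begin{equation}\label{between}
z_e^3\,\Kos(x_1,x_2;\RR)\subseteq Y'\subseteq\Kos(x_1,x_2;\RR).
\end{equation}
Let $M_i^e$ be the $i$-th homology of the total complex $\Kos(\x';Y')$. There is a long exact sequence
\begin{equation}\label{les}
\cdots\to H_{i-1}(\x';N'_1)\to M_i^e\to H_i(\x';N'_0)\to H_{i-2}(\x';N'_1)\to\cdots,
\end{equation}
and it maps to the analogous sequence for $Y$, whose middle term is $(M_i)_e$.

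The complex $Y$ is quasi-isomorphic to multiplication by $x_2$ on $\RR_e/(x_1)$. The kernel of this map is spanned by the monomials $\alpha$ for which $x_2\alpha$ is critical of type $1$. The span of the remaining monomials is stable under $\x'$ by Lemma \ref{product}(3), and under $x_2$ by Lemma \ref{exchange}(2). So the kernel splits off from this complex over $K[\x']$, and $H_{i-1}(\x';N_1)\to(M_i)_e$ is injective for all $i$.

Each $N'_k$ is a direct summand of $N_k$ over $K[\x']$. It follows that \eqref{les} breaks into short exact sequences and that $M_i^e\to(M_i)_e$ is injective. By \eqref{between} this map factors through $M_i$, and $z_e^3M_i\subseteq M_i^e\subseteq M_i$.

Finally, list the sets $C$ as $C_1,C_2,\ldots$ in order of non-decreasing size. If $\theta\in\RR$ is a monomial and $\mu$, $\theta\mu$ are critical of type $k$, then $C(\theta\mu)$ is closed for $\mu$, so it contains $C(\mu)$. Hence the monomials of $N'_k$ with $C(\mu)\in\{C_\nu,C_{\nu+1},\ldots\}$ span an $\RR$-submodule. The factors of this filtration are the modules $z_e^3L_k^C\otimes D^C$, with the stated action of the edges. By \eqref{sum} the filtration splits over $K[\x']$. It therefore induces a filtration of $H_{i-k}(\x';N'_k)$ with factors $\bigoplus_hF(C,k,h)$. Combine these filtrations through \eqref{les}, placing $h=0$ on top for each $C$.
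\end{proof}

\section{Regularity of monomial modules}

For $\sigma\subseteq E$ define a grading by
$$\deg_\sigma(x^at^n):=2n-\sum_{v\in V(\sigma)}a_v.$$
Then $\deg_\sigma x_v\leqslant0$, and $d_f:=\deg_\sigma z_f\in\{0,1,2\}$ is the number of ends of $f$ outside $V(\sigma)$. We write $\reg_\sigma$ for $\reg_\y$ in this grading, where $\y$ consists of the elements $y_f:=z_f^{6/d_f}$ with $d_f>0$.

Let $\rk\sigma$ be the rank over $\mathbb Q$ of the incidence vectors of the edges in $\sigma$. Let $\kappa(\sigma)$ be the number of components of the graph $(V,\sigma)$, isolated vertices included. Put
$$\Phi(\sigma):=10(\rk E-\rk\sigma)+4(\kappa(\sigma)-\kappa(E)).$$
Since $\rk E=r-s$, we have $\Phi(\emptyset)=2(7r-5s-2p)$.

The next lemma is proved by a Gr\"obner degeneration, as is usual for toric rings of graphs (see \cite{St}).

\begin{lem}\label{monomial}
Let $\sigma,C\subseteq E$ with $\sigma\cap\partial C=\emptyset$. Let $L\subseteq\RR(C)$ be spanned by monomials and stable under all $z_g$ with $g\in C$, and let the other edges act as zero. Assume that, for all $g\in C$ and all monomials $\mu$,
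\begin{equation}\label{four}
\mu\in z_g^4\RR(C)\ \text{ and }\ z_g\mu\in L\quad\Longrightarrow\quad\mu\in L.
\end{equation}
Then:
\begin{enumerate}
\item $\reg_\sigma L_{\sigma\cap C}\leqslant\Phi(\sigma)-\Phi(\sigma\cup C)$.
\item If $e\in C$ and $z_e^{-1}L\cap\RR(C)=L$, then the same bound holds for $z_e^3L_{\sigma\cap C}$.
\end{enumerate}
\end{lem}

\begin{proof}
The edges of $\sigma\setminus C$ do not meet $V(C)$, so we may assume that $C=E$. The asserted bound is then $\Phi(\sigma)$.

(1) Order $\Z^{E\setminus\sigma}$ lexicographically. For a monomial $\mu\in\RR_\sigma$, let $b(\mu)$ be the least restriction to $E\setminus\sigma$ of a $\sigma$-factorization of $\mu$. Then $\mu=\omega z^{b(\mu)}$, where $\omega\in x^w\Lambda$ for some $w\in\N^r$ and $\Lambda$ is the group generated by the $z_f$ with $f\in\sigma$. In particular $\deg_\sigma\omega\leqslant0$. For each such $\omega$ put
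$$\Gamma_\omega:=\{b\in\N^{E\setminus\sigma}\mid\omega z^b\in L_\sigma,\ b(\omega z^b)=b\}.$$

Let $L^*$ be the associated graded module of $L_\sigma$ for the filtration by $b(\mu)$. It has the same monomial basis. The variable $z_g$ with $g\notin\sigma$ sends $\mu$ to $z_g\mu$ if $b(z_g\mu)=b(\mu)+g$, and to $0$ otherwise; here $g$ also denotes the corresponding unit vector. In each multidegree, $\Kos(\y;L_\sigma)$ is a finite-dimensional filtered complex with associated graded complex $\Kos(\y;L^*)$. Hence $\reg_\sigma L_\sigma\leqslant\reg_\sigma L^*$.

\smallskip
{\it Claim 1: If $b_g\geqslant4$, then $b\in\Gamma_\omega$ if and only if $b+g\in\Gamma_\omega$.}

Condition \eqref{four} passes to the localization, so $\omega z^b\in L_\sigma$ if and only if $\omega z^{b+g}\in L_\sigma$. If $b+g$ is least, then clearly so is $b$. Suppose that $b+g$ is not least, and consider the trails to a smaller factorization. Sort them into groups, each consisting of a closed trail, a shifting trail, or one raising and one lowering trail. The sum of some group is negative in our order. This group lowers the $g$-coordinate by at most $4$, so it can also be added to $b$. Thus $b$ is not least.

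\smallskip
{\it Claim 2: If $b\in\Gamma_\omega$, then at most $\rk E-\rk\sigma$ edges $g$ have $b_g\geqslant2$.}

Otherwise these edges are linearly dependent modulo the edges of $\sigma$. So there is an integer vector $\gamma$ with $z^\gamma=1$, supported on these edges and on $\sigma$, but not on $\sigma$ alone. All trails from $0$ to $\gamma$ are closed, and one of them contains an edge outside $\sigma$. It can be both added to $b$ and subtracted from $b$. One of the two results is smaller than $b$, a contradiction.

\smallskip
{\it Claim 3: If $b\in\Gamma_\omega$, then at most $2(\kappa(\sigma)-\kappa(E))$ edges $g$ have $d_g>0$ and $b_g\geqslant1$.}

Choose a spanning tree in each component $Q$ of $(V,\sigma)$, and signs $\chi(v)=\pm1$ that alternate along these trees. If $a\in\Z^r$ satisfies $\sum_{v\in Q}\chi(v)a_v=0$ for all $Q$, then $a$ is an integer combination of the edges of $\sigma$. Contract each $Q$ to a point. The edges in the claim then form a multigraph without loops, because each of them has an end outside $V(\sigma)$. Give the edge $\{u,v\}$ the sign $-\chi(u)\chi(v)$.

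Suppose that the signs along some cycle have product $+1$. Then its edges can be given coefficients $\pm1$ so that all the sums above vanish. This yields a vector $\gamma$ with $z^\gamma=1$ that can be both added to $b$ and subtracted from $b$, which is impossible. So every cycle has sign $-1$. If two distinct cycles shared an edge, there would be three internally disjoint paths between two points. The signs of the three cycles they form have product $+1$, a contradiction. Hence the cycles are edge-disjoint, and the multigraph has at most twice as many edges as a spanning forest of it. Such a forest has at most $\kappa(\sigma)-\kappa(E)$ edges, and the claim follows.

\smallskip
Now filter $L^*$ according to the vector $(\min\{b_g,4\})_{d_g>0}$, which takes finitely many values. By Claim 1, each factor is a direct sum of $K[\y]$-modules $\omega z^bK[z_g\mid g\in\tau]$. Here $b\in\Gamma_\omega$, we have $b_g\leqslant4$ whenever $d_g>0$, and $\tau=\{g\mid d_g>0,\ b_g=4\}$. The $y_g$ with $g\notin\tau$ act as zero. The regularity of such a module is
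\begin{equation}\label{cost}
\deg_\sigma\omega+\sum_gb_gd_g+\sum_{g\in\tau}(6-d_g).
\end{equation}
An edge with $d_g>0$ contributes at most $2$ to this sum if $b_g=1$, and at most $12$ if $b_g\geqslant2$. By Claims 2 and 3, the sum is at most $\Phi(\sigma)$.

(2) If $d_e=0$, this follows from (1). Let $d_e>0$. Then $b_e$ is bounded on the factorizations of a given monomial. So we may change the order by comparing $e$-coordinates first, and counting a vector with larger $e$-coordinate as smaller. The three claims remain valid. Moreover, now $b\in\Gamma_\omega$ if and only if $b+e\in\Gamma_\omega$, for every $b\in\N^{E\setminus\sigma}$. Hence we may ignore the $e$-coordinate in the filtration, and all summands then have $b_e=0$ and $e\in\tau$. The estimate of \eqref{cost} applies to $b+4e\in\Gamma_\omega$. It gives $\reg_\sigma L_\sigma+4d_e\leqslant\Phi(\sigma)$, which suffices.
\end{proof}

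\section{Betti numbers of powers of edge ideals}

For the induction we prove a statement about all localizations at once.

\begin{prop}\label{induction}
For all $\sigma\subseteq E$ and all $i$:
\begin{enumerate}
\item $\reg_\sigma(M_i)_\sigma\leqslant\Phi(\sigma)$;
\item $\reg_\sigma(H_i^C)_{\sigma\setminus C}\leqslant\Phi(\sigma)$ whenever $C\ne\emptyset$ is the edge set of a component of $(V,\sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
By descending induction, assume both statements for all sets that strictly contain $\sigma$.

Let $e$ be any edge, and consider a factor $F(C,k,h)$ from Proposition \ref{filtration}. Its localization at $\sigma$ vanishes if $\sigma\cap\partial C\ne\emptyset$. Otherwise $C$ is the edge set of a component of $(V,\sigma\cup C)$. The gradings $\deg_\sigma$ and $\deg_{\sigma\cup C}$ agree on $H^C_{i-k-h}$, and the symbols $\xi_v$ have nonpositive degree. By Lemma \ref{product}(4), we may apply Lemma \ref{monomial}(2) to $L_k^C$. The K\"unneth formula now gives
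\begin{equation}\label{factor}
\reg_\sigma F(C,k,h)_\sigma\leqslant\Phi(\sigma)-\Phi(\sigma\cup C)+\reg_{\sigma\cup C}(H^C_{i-k-h})_{\sigma\setminus C}.
\end{equation}
If $C\not\subseteq\sigma$, the right-hand side is at most $\Phi(\sigma)$ by the induction hypothesis.

(1) We apply Lemma \ref{homological} to $X=\Kos(\x;\RR_\sigma)$ and $\rho=\Phi(\sigma)$. The terms of $X$ are free $\RR_\sigma$-modules with bases of nonpositive degree. So $\reg_\sigma X_i\leqslant\Phi(\sigma)$, by Lemma \ref{monomial}(1) with $L=\RR$. The module $H_l(\y;(M_i)_\sigma)$ is finitely generated over $A_\sigma/(\y)$, a ring with only finitely many nonzero degrees. Hence $\reg_\sigma(M_i)_\sigma<\infty$.

Let $d_e>0$. Then $z_e^3$ divides $y_e$, so $y_e(M_i)_\sigma\subseteq(M_i^e)_\sigma$. Since $e\notin\sigma$, every $C\ni e$ satisfies $C\not\subseteq\sigma$. Thus \eqref{factor} and \eqref{ses} give $\reg_\sigma(M_i^e)_\sigma\leqslant\Phi(\sigma)$. All hypotheses of Lemma \ref{homological} hold, and (1) follows.

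(2) We use a further induction on $i$, the case $i<0$ being trivial. Choose $e\in C$. Since $z_e$ is inverted, $(M_i^e)_\sigma=(M_i)_\sigma$. If a connected set $C'\ni e$ does not contain $C$, then $\partial C'$ meets $C$, and so $F(C',k,h)_\sigma=0$. By Proposition \ref{filtration}, there is therefore a surjection
$$(M_i)_\sigma\longrightarrow F(C,0,0)_\sigma.$$
Its kernel is filtered by the modules $F(C',k,h)_\sigma$ with $C'\supsetneq C$, or with $C'=C$ and $k+h>0$. The nonzero factors of the first kind have $C'\not\subseteq\sigma$. Those of the second kind are covered by the induction on $i$. By \eqref{factor}, all of them have regularity at most $\Phi(\sigma)$. Together with (1) and \eqref{ses}, this yields $\reg_\sigma F(C,0,0)_\sigma\leqslant\Phi(\sigma)$.

Finally, $L_0^C$ contains $\prod_{g\in C}z_g$. So its localization at $C$ is the group algebra $K[\Lambda_C]$, which lies in degree $0$. Hence $F(C,0,0)_\sigma$ is, as a graded $K[\y]$-module, a nonempty direct sum of copies of $(H_i^C)_{\sigma\setminus C}$. This proves (2).
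\end{proof}

We can now prove the results stated in the introduction. Recall that
$$\reg M_i=\sup\{n+q\mid H^q_{A_+}(M_i)_n\ne0\}.$$

\begin{thm}\label{main}
For every graph $G$ and every $i$, we have $\reg M_i\leqslant7r-5s-2p$.
\end{thm}

\begin{proof}
Take $\sigma=\emptyset$ in Proposition \ref{induction}(1). Then $\deg_\sigma=2n$ and $y_f=z_f^3$. In the grading by $n$ we obtain
$$\sup\{n-3l\mid H_l(\y;M_i)_n\ne0\}\leqslant\Phi(\emptyset)/2=7r-5s-2p.$$
Split $M_i$ according to the residue of $n$ modulo $3$. After rescaling, each of the three parts is a finitely generated graded module over the standard graded polynomial ring $K[\y]$. For such modules, the descriptions of regularity by Tor and by local cohomology agree (see \cite[Chapter 4]{E}). Since $(\y)A$ has radical $A_+$, the left-hand side above equals
$$\sup\{n+3q\mid H^q_{A_+}(M_i)_n\ne0\},$$
and this is at least $\reg M_i$.
\end{proof}

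\begin{thm}\label{betti}
Let $G$ be a graph and $i,j\in\Z$. In the range $n>7r-5s-2p$, the function $n\mapsto\beta_{i,2n+j}(I(G)^n)$
\begin{enumerate}
\item agrees with a polynomial,
\item is non-decreasing,
\item is either identically zero or everywhere positive.
\end{enumerate}
In particular, $\Stab(I(G))\leqslant7\ell(I(G))+1$ and $\Stab(I(G))<7\dim R$.
\end{thm}

\begin{proof}
We may assume that $K$ is infinite. Put $\rho=7r-5s-2p$. The function in question is the Hilbert function of
$$M:=\bigoplus_{n\geqslant0}\Tor_i^R(I(G)^n,K)_{2n+j}.$$
This is a direct summand of the $A$-module $M_i$, so $\reg M\leqslant\rho$ by Theorem \ref{main}.

All local cohomology modules of $M$ vanish in degrees $n>\rho$, so the Grothendieck--Serre formula gives (1). The kernel of multiplication by a general linear form of $A$ lies in $H^0_{A_+}(M)$. So this multiplication is injective in degrees $n>\rho$, which gives (2). The module $M$ is generated in degrees at most $\rho$. Hence, if it vanishes in one degree $n>\rho$, it vanishes in all larger degrees. Together with (2) this gives (3).

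Thus $\Stab(I(G))\leqslant\rho+1$. The last assertions follow from $\rho=5(r-s)+2(r-p)$, since $p\geqslant s$ and $p\geqslant1$.
\end{proof}

\begin{rem}\label{sharp}
If $G$ is the path on $r\geqslant3$ vertices, then $\dstab(I(G))=r-2$ by \cite[Theorem 5.1]{T}. Since $\dstab\leqslant\Stab$, we get
$$r-2\leqslant\max\{\Stab(I(G))\mid G\text{ has }r\text{ vertices}\}\leqslant7r-1.$$
So the largest stabilization index of an edge ideal has exactly linear order in $r$. The best constant remains open. Our method does not give the constant $1$, because Lemma \ref{homological} is applied to powers of the edges rather than to the edges themselves.
\end{rem}

\end{document}
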